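\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Dispersion for the Heckman--Opdam Laplacian]{Wave and Schr\"odinger equations\\ for the Heckman--Opdam Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish pointwise kernel bounds and dispersive estimates for the wave and Schr\"odinger equations of trigonometric Dunkl theory. The rank and the positive multiplicities are arbitrary, and no Weyl group invariance is assumed. The large time decay is optimal and does not depend on the multiplicities. We derive global Strichartz inequalities without loss, endpoint included, and small data scattering for nonlinearities of any power close to $1$.
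\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is dispersion for the Laplacian attached to a root system by Heckman, Opdam and Cherednik. In the model case of $\RR^d$, one has
\[
\|e^{it\Delta}\|_{L^{q'}\to L^q}\lesssim |t|^{-d(\frac12-\frac1q)}\qquad(2\le q\le\infty),
\]
and a similar bound for the wave group, with $d-1$ in place of $d$ and a loss of $(d+1)(\frac12-\frac1q)$ derivatives. These bounds lead to the Strichartz inequalities \cite{KT98}, on which the study of semilinear equations rests.

Negative curvature improves the picture. On hyperbolic spaces the large time decay is the same for all $q>2$, and the admissible exponents fill a triangle \cite{AP09,IS09,AP14}. On noncompact symmetric spaces $G/K$ of higher rank, the wave equation was treated by Zhang \cite{Zha21} for $G$ complex and by Anker and Zhang \cite{AZ24} in general. The Schr\"odinger equation was treated in \cite{AMPVZ23}.

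Trigonometric Dunkl theory extends radial analysis on $G/K$ in two directions: the root multiplicities become continuous parameters, and functions need not be invariant under the Weyl group. Let $\Sigma$ be a crystallographic root system, possibly nonreduced, spanning a Euclidean space $\fa$ of dimension $\ell$. Let $W$ be the group generated by the reflections $r_\alpha$, and let $k:\Sigma\to(0,\infty)$ be $W$-invariant. The Heckman--Opdam Laplacian is
\[
\cL f(x)=\Delta f(x)+\sum_{\alpha\in\Sigma^+}k_\alpha\Big\{\coth\tfrac{\ip\alpha x}2\,\partial_\alpha f(x)-\frac{|\alpha|^2}{4\sinh^2\frac{\ip\alpha x}2}\big(f(x)-f(r_\alpha x)\big)\Big\}.
\]
It acts on the spaces $L^q=L^q(\fa,\delta(x)dx)$, where $\delta(x)=\prod_{\alpha\in\Sigma^+}|2\sinh\frac{\ip\alpha x}2|^{2k_\alpha}$.

Dispersive estimates for $\cL$ follow from the works above when $k$ comes from a symmetric space and the data are $W$-invariant. The Schr\"odinger equation in rank one was studied by Ayadi \cite{Aya11}. For the flat (rational) Dunkl Laplacian, see \cite{Mej08,Mej09}. To our knowledge, the problem for $\cL$ has remained open in rank $\ell\ge2$. The proofs on $G/K$ use the group to reduce to a kernel centered at the origin, and then apply the Kunze--Stein phenomenon. Here there is no such group. One has to estimate a kernel in two variables, for an operator which is nonlocal and singular on every wall.

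We solve this problem for all $\Sigma$ and $k$. Let $\Sigma_0^+$ be the set of positive indivisible roots, and let $x^+$ be the point of $Wx$ in the closed positive chamber. Set
\[
\rho=\tfrac12\sum_{\alpha\in\Sigma^+}k_\alpha\alpha,\qquad d=\ell+2\sum_{\alpha\in\Sigma^+}k_\alpha,\qquad D=\ell+2|\Sigma_0^+|.
\]
The local dimension $d>1$ is a real number, and the dimension at infinity $D\ge3$ is an integer. We write $H=-\cL-|\rho|^2$ and $P=\sqrt{-\cL}$. Our main result concerns the kernels, with respect to $\delta(y)dy$, of the two propagators.

\begin{theorem}[Pointwise kernel estimates]\label{T1}
Let $s_t$ be the kernel of $e^{itH}$, and let $\omega_t^\Lambda$ be the kernel of $e^{-H/\Lambda^2}e^{itP}$. There is an $N$ such that, with $\Phi(x)=(1+|x|)^Ne^{-\ip\rho{x^+}}$,
\begin{align*}
|s_t(x,y)|&\lesssim\Phi(x)\Phi(y)\begin{cases}|t|^{-\frac d2}&\text{if }0<|t|<1,\\|t|^{-\frac D2}&\text{if }|t|\ge1,\end{cases}\\
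|\omega_t^\Lambda(x,y)|&\lesssim\Phi(x)\Phi(y)\,\Lambda^{\frac{d+1}2}\begin{cases}|t|^{-\frac{d-1}2}&\text{if }0<|t|<1,\\|t|^{-\frac D2}&\text{if }|t|\ge1,\end{cases}
\end{align*}
uniformly in $x,y\in\fa$ and $\Lambda\ge1$.
\end{theorem}

\begin{remark}
We do not optimize $N$. Only the fact that $\Phi\in L^q$ for all $q>2$ is used afterwards.
\end{remark}

The corresponding operator bounds are as follows.

\begin{theorem}[Dispersive estimates]\label{T2}
Let $2<q,\tilde q<\infty$, $\vartheta=\max(\frac12-\frac1q,\frac12-\frac1{\tilde q})$ and $\sigma\ge(d+1)\vartheta$. For $0<|t|<1$,
\[
\|e^{it\cL}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-d\vartheta},\qquad
\|P^{-\sigma}e^{itP}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-(d-1)\vartheta}.
\]
For $|t|\ge1$, both norms are $O(|t|^{-D/2})$.
\end{theorem}

\begin{remark}
The small time rates and the value of $\sigma$ are the Euclidean ones in dimension $d$. The large time rate is optimal for every $\Sigma$, $k$, $q$ and $\tilde q$, see Remark \ref{sharp}.
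\end{remark}

\begin{remark}
For $G$ complex, it is classical that the square root of the Jacobian conjugates the shifted radial Laplacian to the flat one. This underlies the kernel estimates of \cite{Zha21}. For general $k$, the same conjugation leaves a smooth potential with reflection terms. We handle it by the short time argument of Journ\'e, Soffer and Sogge \cite{JSS91}, where Dunkl multipliers replace translations. We pass from the Schr\"odinger group to the wave group by subordination, as in \cite{DPR10}. No parametrix and no product formula are needed.
\end{remark}

Section \ref{S2} collects the facts we use from both Dunkl theories. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. Section \ref{S5} contains the Strichartz inequalities and the nonlinear applications. Section \ref{S6} gives a consequence for many-body Hamiltonians.

\section{Preliminaries}\label{S2}
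Throughout, $\chi$ is a smooth radial function on $\RR$ or $\fa$, with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. A hat denotes the Euclidean Fourier transform. Given $x,y\in\fa$, we set
\[
R=1+|x|+|y|.
\]
We write $K(x,y)\preceq b$ if $|K(x,y)|\le CR^Ne^{-\ip\rho{x^++y^+}}b$ for some $C$ and $N$. These constants may depend on a prescribed order of decay $M$. They never depend on $x$, $y$, the time or the frequency. All estimates involving a cut-off function are uniform when it ranges over a bounded subset of $C_c^\infty$.

We begin with the trigonometric theory, for which we refer to \cite{Opd95,Sch08}. The Opdam function $G_\lambda(x)$ is smooth in $x\in\fa$ and entire in $\lambda\in\fa_{\mathbb C}$. It satisfies $G_\lambda(0)=1$, and $HG_{i\lambda}=|\lambda|^2G_{i\lambda}$ for $\lambda\in\fa$. By \cite[Sect.~3]{Sch08},
\begin{equation}\label{G}
|G_\lambda(x)|\lesssim(1+|x|)^{|\Sigma_0^+|}\,e^{-\ip\rho{x^+}}e^{|\operatorname{Re}\lambda||x|}.
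\end{equation}
The transform $\mathcal Hf(\lambda)=\int f(y)G_{i\lambda}(-y)\delta(y)dy$ is an isomorphism from $C_c^\infty(\fa)$ onto the Paley--Wiener space. Its inverse is given by
\[
f(x)=\int_\fa\mathcal Hf(\lambda)\,G_{i\lambda}(x)\,\nu(\lambda)\,d\lambda,\qquad
\nu(\lambda)=c\prod_{\alpha\in\Sigma^+}\nu_\alpha(\ip\lambda{\alpha^\vee}),
\]
where $\alpha^\vee=2\alpha/|\alpha|^2$, $k_{\alpha/2}=0$ if $\alpha/2\notin\Sigma$, and
\[
\nu_\alpha(u)=\frac{\Gamma(iu+k_\alpha+\frac12k_{\alpha/2})\,\Gamma(-iu+k_\alpha+\frac12k_{\alpha/2}+1)}{\Gamma(iu+\frac12k_{\alpha/2})\,\Gamma(-iu+\frac12k_{\alpha/2}+1)}.
\]
By Stirling's formula, $\nu_\alpha$ is a smooth symbol of order $2k_\alpha$ on $\RR$. So $\nu$ is a symbol along each ray, uniformly in the direction:
\begin{equation}\label{nu}
|(r\partial_r)^j\nu(r\theta)|\le C_j(1+r)^{d-\ell}\qquad(r>0,\ |\theta|=1).
\end{equation}
Moreover $\nu_\alpha(0)=0$ for $\alpha\in\Sigma_0^+$. Hence $\nu/\varpi$ is smooth, where $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\ip\alpha\lambda$. Finally, $e^{s\cL}$ is a symmetric Markov semigroup \cite[Sect.~5]{Sch08}.

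We turn to the rational theory, see \cite{Ros03}. Let $w(x)=\prod_{\alpha\in\Sigma^+}|\ip\alpha x|^{2k_\alpha}$ and $L^q_w=L^q(\fa,w(x)dx)$. The Dunkl operators
\[
T_\eta=\partial_\eta+\sum_{\alpha\in\Sigma^+}k_\alpha\frac{\ip\alpha\eta}{\ip\alpha x}(1-r_\alpha)\qquad(\eta\in\fa)
\]
preserve the Schwartz space and are skew-symmetric in $L^2_w$. The Dunkl transform $\mathcal F$ is unitary on $L^2_w$, preserves the Schwartz space, and has a bounded kernel. It turns $T_\eta$ into multiplication by $i\ip\eta\xi$. We write $b(\sD)=\mathcal F^{-1}b\mathcal F$ and $H_0=|\sD|^2$. By homogeneity, $b(c\sD)$ and $b(\sD)$ have the same norm on $L^1_w$ for all real $c\ne0$. We need three further facts.

First, $e^{-sH_0}$ is a Markov semigroup. By \cite[Theorem 4.1]{ADH19}, its kernel satisfies
\begin{equation}\label{heat}
0<h_s(x,y)\lesssim w\big(B(y,\sqrt s)\big)^{-1}e^{-c\,\operatorname{dist}(x,Wy)^2/s}.
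\end{equation}
Here $w(B(y,r))\gtrsim r^d$ for $r>0$, and $w(B(y,r))\lesssim r^dw(B(y,1))$ for $r\ge1$.

Second, R\"osler's formula for $h_s$, continued to imaginary times, reads
\begin{equation}\label{free}
e^{-isH_0}f(x)=c_s\,|2s|^{-\frac d2}M_s(x)\,\mathcal F(M_sf)\Big(\frac x{2s}\Big),\qquad M_s(x)=e^{i|x|^2/4s},\quad|c_s|=1.
\end{equation}

Third, $\cos(s\sqrt{H_0})$ and $\sin(s\sqrt{H_0})/\sqrt{H_0}$ map functions supported in $\{|x|\le r\}$ to functions supported in $\{|x|\le r+|s|\}$, see \cite{BO05}.

The next lemma connects the two theories. The Jacobian $J=\delta/w$ is smooth, positive and $W$-invariant, and $J(x)^{-1/2}J(y)^{-1/2}\preceq1$.

\begin{lemma}\label{conj}
We have $J^{1/2}HJ^{-1/2}=H_0+V$, where $V=V_0+\sum_{\alpha\in\Sigma^+}V_\alpha r_\alpha$ is symmetric on $L^2_w$. The functions $V_0$ and $V_\alpha$ are smooth and bounded, together with all their derivatives.
\end{lemma}

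\begin{proof}
Set $\psi=\frac12\log J$ and $v(u)=(2\sinh\frac u2)^{-2}-u^{-2}$. Comparing $\cL$ with the Dunkl Laplacian $-H_0$ gives
\[
\cL=-H_0+2\nabla\psi\cdot\nabla-\sum_{\alpha\in\Sigma^+}k_\alpha|\alpha|^2v(\ip\alpha x)(1-r_\alpha).
\]
As $\psi$ is $W$-invariant, conjugation by $e^\psi$ yields
\[
V=\Delta\psi+\sum_{\alpha\in\Sigma^+}2k_\alpha\frac{\partial_\alpha\psi}{\ip\alpha x}+|\nabla\psi|^2-|\rho|^2+\sum_{\alpha\in\Sigma^+}k_\alpha|\alpha|^2v(\ip\alpha x)(1-r_\alpha).
\]
The function $v$ is even. Both $v$ and $\nabla\psi$ are bounded with all their derivatives. Since $\partial_\alpha\psi$ vanishes on the wall $\alpha^\perp$, the quotient $\partial_\alpha\psi/\ip\alpha x$ is the average of $|\alpha|^{-2}\partial_\alpha^2\psi$ over the segment from $x$ to its projection on that wall. So it has the same property.
\end{proof}

Multiplication by $J^{1/2}$ is unitary from $L^2$ onto $L^2_w$. It follows that $H$ is essentially self-adjoint on $C_c^\infty(\fa)$ and bounded from below.

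Let $f\in C_c^\infty(\fa)$. By the Paley--Wiener theorem, $u(s)=\mathcal H^{-1}(\cos(s|\lambda|)\mathcal Hf)$ is a smooth curve in $C_c^\infty(\fa)$. It solves $u''=-Hu$, hence $u(s)=\cos(s\sqrt H)f$. As $\ip{u(s)}f$ is bounded, $H\ge0$. A finite measure on $[0,\infty)$ is determined by its cosine transform, so this identifies the spectral measure of $H$. Thus, for bounded and rapidly decreasing $m$, the operator $m(\sqrt H)$ has the continuous kernel
\begin{equation}\label{kernel}
m(\sqrt H)(x,y)=\int_0^\infty m(r)E(r)\,dr,\qquad E(r)=r^{\ell-1}\int_{|\theta|=1}\nu(r\theta)\,G_{ir\theta}(x)G_{ir\theta}(-y)\,d\theta.
\end{equation}
By \eqref{G} and \eqref{nu}, if $m$ is supported in $\{|r|\lesssim\Lambda\}$ with $\Lambda\ge1$, then
\begin{equation}\label{trivial}
m(\sqrt H)(x,y)\preceq\Lambda^d\,\|m\|_\infty.
\end{equation}

\section{Pointwise estimates of the kernels}\label{S3}
We split each propagator by means of $\chi(\sqrt H)$, and begin with the low frequencies. By complex conjugation, we may assume in the proofs that $t>0$.

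\begin{theorem}\label{low}
Let $a\in C_c^\infty(\RR)$. For all $t\in\RR$, the kernels of $a(\sqrt H)e^{itH}$ and $a(\sqrt H)e^{itP}$ are $\preceq(1+|t|)^{-D/2}$.
\end{theorem}

\begin{proof}
Let $n=|\Sigma_0^+|$, and write $\nu(\lambda)G_{i\lambda}(x)G_{i\lambda}(-y)=\varpi(\lambda)A(\lambda)$. By \eqref{G} and Cauchy's inequalities, every derivative of $A$ is $\preceq1$ on compact sets. We have
\[
E(r)=r^{\ell-1+n}\int_{|\theta|=1}\varpi(\theta)A(r\theta)\,d\theta.
\]
The polynomial $\varpi$ is $W$-skew and divides every $W$-skew polynomial. It is therefore orthogonal, on the sphere, to all polynomials of degree less than $n$. Taylor's formula for $A$, with integral remainder, gives
\begin{equation}\label{vanish}
E(r)=r^{D-1}e(r),
\end{equation}
where $e$ is smooth and each $e^{(j)}$ is $\preceq1$ on compact sets.

For $t\le1$ the claim is \eqref{trivial}. Let $t\ge1$. The phase is $tr^2$ or $t\sqrt{r^2+|\rho|^2}$. In the second case, the smooth change of variable $u=r(|\rho|+\sqrt{r^2+|\rho|^2})^{-1/2}$ turns it into $t|\rho|+tu^2$. So both kernels have the form $\int_0^\infty e^{itu^2}u^{D-1}b(u)\,du$, where $b$ has fixed compact support and derivatives $\preceq1$. Use a smooth dyadic partition. The part $u\lesssim t^{-1/2}$ is $\preceq t^{-D/2}$. After $D$ integrations by parts, the part $u\asymp2^jt^{-1/2}$ is $\preceq2^{jD}t^{-D/2}4^{-jD}$. It remains to sum over $j\ge1$.
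\end{proof}

For the high frequencies we prove the following.

\begin{theorem}\label{high}
Let $M\ge0$ and $t\ne0$.
\begin{enumerate}
\item[(i)] The operator $(1-\chi)(\sqrt H)e^{itH}$ has a continuous kernel, which is
\[
\preceq|t|^{-\frac d2}(1+|t|)^{-M}.
\]
\item[(ii)] Let $\Lambda\ge1$, and let $\beta$ be smooth and supported in $[\frac12,2]$. Then the kernel of $\beta(\sqrt H/\Lambda)e^{itP}$ is
\[
\preceq\Lambda^d(1+\Lambda|t|)^{-\frac{d-1}2}(1+|t|)^{-M}.
\]
\end{enumerate}
\end{theorem}

The proof compares $R$ with the distance covered by a wave of the given frequency in time $t$. If this distance is large, the kernel is negligible.

\begin{lemma}\label{nonstat}
Let $\Lambda\ge1$, $T\ge4R$, and let $\beta$ be as above. Let $\phi$ be a real smooth function on $[\frac\Lambda2,2\Lambda]$ with $|\phi'|\ge T$ and $|\phi^{(j)}|\le C_jT\Lambda^{1-j}$ for $j\ge1$. Then, for every $M$,
\[
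\int_0^\infty e^{i\phi(r)}\beta(r/\Lambda)E(r)\,dr\preceq(\Lambda T)^{-M}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\theta$, and set
\[
g(r)=G_{ir\theta}(x)G_{ir\theta}(-y),\qquad b(r)=e^{i\phi(r)}\beta(r/\Lambda)r^{\ell-1}\nu(r\theta).
\]
By \eqref{G}, $g$ is entire of exponential type at most $R-1$, and $g\preceq1$ on $\RR$. So the distribution $\hat g$ is supported in $[-R+1,R-1]$. Hence $\int bg=\int b_1g$, where $\hat b_1=\chi(\cdot/R)\,\hat b$.

For $|s|\le2R$ we have $|\phi'-s|\ge T/2$. Integrating by parts and using \eqref{nu}, we get
\[
|\hat b(s)|+|\hat b{}'(s)|\lesssim\Lambda^{d+1}(\Lambda T)^{-M'}
\]
for every $M'$. Thus $\|b_1\|_{L^1(\RR)}\lesssim\|\hat b_1\|_{H^1(\RR)}\lesssim R^{1/2}(\Lambda T)^{-M}$. We conclude by integrating in $\theta$.
\end{proof}

In the opposite regime we treat $V$ as a perturbation. This requires an $L^1$ bound for smooth Dunkl multipliers which are not radial. Bounds of this kind are due to Dziuba\'nski and Hejna \cite{DH19}. We include a short proof of the version we need.

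\begin{lemma}\label{mult}
There is an integer $n_0\ge1$ such that $\|b(\sD)\|_{L^1_w\to L^1_w}\lesssim\|b\|_{C^{n_0}}$ for every smooth $b$ supported in $\{|\xi|\le2\}$.
\end{lemma}

\begin{proof}
Fix $y,\eta\in\fa$ and an integer $j_0>d/2$. Consider the smooth curve $u(s)=e^{sT_\eta}h_1(\cdot,y)$ in the Schwartz space. Let $\zeta\ge1$ be the convolution of $1+\operatorname{dist}(\cdot,Wy)$ with a fixed radial mollifier. Then $\zeta$ is $W$-invariant and $|\nabla\zeta|\le1$. Invariance gives
\[
T_\eta(\zeta^ju)=\zeta^jT_\eta u+j\zeta^{j-1}(\partial_\eta\zeta)u.
\]
As $T_\eta$ is skew-symmetric, we obtain
\[
\Big|\frac d{ds}\|\zeta^ju\|_{L^2_w}^2\Big|\le2j|\eta|\,\|\zeta^{j-1}u\|_{L^2_w}\|\zeta^ju\|_{L^2_w}.
\]
Induction on $j$, followed by \eqref{heat}, shows that
\[
\|\zeta^{j_0}u(1)\|_{L^2_w}\lesssim(1+|\eta|)^{j_0}\|\zeta^{j_0}u(0)\|_{L^2_w}\lesssim(1+|\eta|)^{j_0}\,w(B(y,1))^{-\frac12}.
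\]
The volume growth of $w$ gives $\|\zeta^{-j_0}\|_{L^2_w}\lesssim w(B(y,1))^{1/2}$. Therefore $\|u(1)\|_{L^1_w}\lesssim(1+|\eta|)^{j_0}$, uniformly in $y$. In other words, $e^{T_\eta}e^{-H_0}$ has norm $O((1+|\eta|)^{j_0})$ on $L^1_w$. Now write
\[
b(\sD)=(2\pi)^{-\ell}\int_\fa\hat b_1(\eta)\,e^{T_\eta}e^{-H_0}\,d\eta,\qquad b_1(\xi)=b(\xi)e^{|\xi|^2}.
\]
The lemma follows with $n_0=j_0+\ell+1$.
\end{proof}

\begin{lemma}\label{dyson}
Let $R'\ge1$ and $V'=\chi(\cdot/R')V$. For all $t\ne0$,
\[
\|e^{it(H_0+V')}\|_{L^1_w\to L^\infty_w}\le C|t|^{-\frac d2}\exp\big(C|t|R'^{\,n_0}\big).
\]
\end{lemma}

\begin{proof}
Let $b=\chi(\cdot/R')V_\iota$, where $\iota\in\{0\}\cup\Sigma^+$. Formula \eqref{free} gives
\[
e^{isH_0}\,b\,e^{-isH_0}=M_s^{-1}\,b(2s\sD)\,M_s\qquad(s\ne0).
\]
On $L^1_w$ this operator has the same norm as $b(R'\sD)$, which is $O(R'^{\,n_0})$ by Lemmas \ref{conj} and \ref{mult}. The reflections commute with $H_0$ and are isometries of $L^1_w$. So $V'(s)=e^{isH_0}V'e^{-isH_0}$ has norm $O(R'^{\,n_0})$ on $L^1_w$, uniformly in $s$. For $t>0$, Duhamel's formula gives the series
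\[
e^{-it(H_0+V')}=e^{-itH_0}\sum_{j\ge0}(-i)^j\int_{0<s_j<\dots<s_1<t}V'(s_1)\cdots V'(s_j)\,ds,
\]
which converges strongly on $L^2_w$. The sum has norm at most $\exp(CtR'^{\,n_0})$ on $L^1_w$. By \eqref{free}, $e^{-itH_0}$ maps $L^1_w$ to $L^\infty_w$ with norm $O(t^{-d/2})$. The other sign of $t$ follows by complex conjugation.
\end{proof}

The next step removes the truncation of $V$.

\begin{proposition}\label{transfer}
Let $a\in C_c^\infty(\RR)$ and $C_1>0$. If $\Lambda\ge1$ and $0<|t|\Lambda\le C_1R$, then
\[
\big[e^{itH}a(H/\Lambda^2)\big](x,y)\preceq|t|^{-\frac d2}.
\]
\end{proposition}

\begin{proof}
If $t\Lambda^2\le1$, this follows from \eqref{trivial}. The same is true if $tR^{n_0}\ge1$, because then $\Lambda^d\lesssim R^dt^{-d}\le R^{d+n_0d/2}t^{-d/2}$. So we assume that
\[
\Lambda^{-2}\le t\le R^{-n_0}.
\]
Let $c_0=\sum_\iota\|V_\iota\|_\infty$ and $A=H_0+V+c_0\ge0$. Translating $a$ by $c_0/\Lambda^2$ keeps it in a bounded subset of $C_c^\infty$. By Lemma \ref{conj} and the continuity of the kernel, it is therefore enough to prove
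\begin{equation}\label{goal}
\|\mathbf 1_B\,m(\sqrt A)\,\mathbf 1_B\|_{L^1_w\to L^\infty_w}\lesssim t^{-\frac d2},\qquad m(r)=e^{itr^2}a(r^2/\Lambda^2),
\end{equation}
where $B=B(0,R)$. Choose $C_2\ge1$ such that $|2tr|\le C_2R$ on the support of $m$. Set
\[
S=2C_2R,\qquad R'=R+2S,\qquad A'=H_0+\chi(\cdot/R')V+c_0.
\]
The radial function $\chi(\cdot/R')$ commutes with $V$, so $A'$ is self-adjoint, and $A'\ge0$.

\smallskip\noindent\textbf{A bound for the error terms.}
We claim that, for $Z\in\{A,A'\}$ and $\mu\ge1$,
\begin{equation}\label{sob}
\|F(Z)\|_{L^1_w\to L^\infty_w}\lesssim\mu^d\sup_{u\ge0}\,(1+u/\mu^2)^d|F(u)|.
\end{equation}
Indeed, $Z-H_0$ has norm at most $2c_0$ on every $L^q_w$. The $j$th term in the Duhamel series of $e^{-sZ}$ contains $j+1$ factors $e^{-s_iH_0}$, and one of them has $s_i\ge s/(j+1)$. Using \eqref{heat} for that factor, we get
\[
\|e^{-sZ}\|_{L^1_w\to L^2_w}\lesssim s^{-\frac d4}\sum_{j\ge0}\frac{(2c_0s)^j(j+1)^{d/4}}{j!}\lesssim s^{-\frac d4}\qquad(0<s\le1).
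\]
For $s\ge1$ this norm is bounded, as $Z\ge0$. Integrating $e^{-sZ/\mu^2}$ against $s^{d/2-1}e^{-s}ds$, we find that $(1+Z/\mu^2)^{-d/2}$ maps $L^1_w$ to $L^2_w$ with norm $O(\mu^{d/2})$. Duality and the spectral theorem give \eqref{sob}.

\smallskip\noindent\textbf{Replacing $A$ by $A'$.}
Write $m=m_0+m_\infty$, where $\hat m_0=\chi(\cdot/S)\hat m$. If $|s|\ge S$, then $|2tr-s|\ge|s|/2$ on the support of $m$. Integration by parts gives $|\hat m^{(j)}(s)|\lesssim(\Lambda|s|)^{-M}$ there, for all $j$ and $M$. So $m_\infty$ stays in a bounded subset of the Schwartz space. By \eqref{sob} with $\mu=1$, both $m_\infty(\sqrt A)$ and $m_\infty(\sqrt{A'})$ map $L^1_w$ to $L^\infty_w$ with norm $O(1)=O(t^{-d/2})$.

Next, let $f\in L^2_w$ be supported in $B$. The function $u(s)=\cos(s\sqrt A)f$ is the limit of the Picard iterates for
\[
u(s)=\cos(s\sqrt{H_0})f-\int_0^s\frac{\sin((s-s')\sqrt{H_0})}{\sqrt{H_0}}\,(V+c_0)u(s')\,ds'.
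\]
Balls centered at the origin are $W$-invariant. By finite propagation speed for $H_0$, all iterates are supported in $\{|x|\le R+|s|\}$. For $|s|\le2S$ they are thus unchanged when $V$ is replaced by $\chi(\cdot/R')V$, and so $\cos(s\sqrt A)f=\cos(s\sqrt{A'})f$. As $\hat m_0$ is even and supported in $[-2S,2S]$, we conclude that $m_0(\sqrt A)\mathbf 1_B=m_0(\sqrt{A'})\mathbf 1_B$. Hence it suffices to prove \eqref{goal} for $A'$.

\smallskip\noindent\textbf{Estimate for $A'$.}
By Fourier inversion,
\[
m(\sqrt{A'})=\frac1{2\pi}\int_\RR\hat a(\tau)\,e^{i(t+\tau\Lambda^{-2})A'}\,d\tau.
\]
We split the integral with the cut-off $\chi(4\tau/(t\Lambda^2))$. On its support, $t+\tau\Lambda^{-2}\in[\frac t2,\frac{3t}2]$. Since $tR'^{\,n_0}\lesssim1$, Lemma \ref{dyson} bounds this part by $Ct^{-d/2}$. The other part equals $e^{itA'}a_\infty(A'/\Lambda^2)$, where every Schwartz seminorm of $a_\infty$ is $O((t\Lambda^2)^{-d/2})$. By \eqref{sob} with $\mu=\Lambda$, it is also $O(t^{-d/2})$.
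\end{proof}

\begin{proof}[Proof of Theorem \ref{high}\,(i)]
Let $\beta(r)=\chi(r)-\chi(2r)$ for $r\ge0$, and let $\Lambda_0=\max(1,4R/t)$. Then
\[
1=\chi(r/\Lambda_0)+\sum_{j\ge1}\beta\big(r/(2^j\Lambda_0)\big).
\]
Lemma \ref{nonstat} applies to $\phi(r)=tr^2$, with $T=t\Lambda$, for every $\Lambda\ge\Lambda_0$. It shows that the kernel of $\chi(\sqrt H/\Lambda)e^{itH}$ converges locally uniformly as $\Lambda\to\infty$. The limit is the kernel $s_t$ of $e^{itH}$. Since $t\Lambda_0^2\ge\max(1,t)$, the terms with $j\ge1$ contribute
\[
\preceq\sum_{j\ge1}(4^jt\Lambda_0^2)^{-M'}\lesssim(1+t)^{-M'}
\]
for every $M'>0$. If $t\ge4R$, then $\Lambda_0=1$ and we are done.

If $t<4R$, we must also estimate the kernels of $\chi(\sqrt H/\Lambda_0)e^{itH}$ and $\chi(\sqrt H)e^{itH}$. Both are $\preceq t^{-d/2}$ by Proposition \ref{transfer}. In this range the factor $(1+t)^{-M}$ costs only a power of $R$.
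\end{proof}

\begin{proof}[Proof of Theorem \ref{high}\,(ii)]
If $t\Lambda\le1$, use \eqref{trivial}. Assume that $t\Lambda\ge1$. The phase $\phi(r)=t\sqrt{r^2+|\rho|^2}$ satisfies $\phi'\ge ct$ for $r\ge\frac12$. If $ct\ge4R$, the claim follows from Lemma \ref{nonstat} with $T=ct$.

Assume now that $ct<4R$. The factor $(1+t)^{-M}$ may again be ignored. The function
\[
g(u)=\beta(\sqrt u)\exp\big(it\Lambda\sqrt{u+|\rho|^2\Lambda^{-2}}\big)
\]
is supported in $[\frac14,4]$. If $a\in C_c^\infty(\RR)$ equals $1$ on this interval, then
\[
\beta(\sqrt H/\Lambda)e^{itP}=\frac1{2\pi}\int_\RR\hat g(\tau)\,e^{i\tau H/\Lambda^2}a(H/\Lambda^2)\,d\tau.
\]
The derivative of the phase of $g$ is comparable to $t\Lambda$. So there is a $C$ such that, outside $I=[C^{-1}t\Lambda,Ct\Lambda]$, we have $|\hat g(\tau)|\lesssim(|\tau|+t\Lambda)^{-M'}$ for all $M'$. By \eqref{trivial}, this region contributes $\preceq\Lambda^d(t\Lambda)^{1-M'}$.

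For $\tau\in I$, Proposition \ref{transfer} applies at time $\tau/\Lambda^2\asymp t/\Lambda$. By the Cauchy--Schwarz inequality and Plancherel's formula, $\int_I|\hat g|\lesssim(t\Lambda)^{1/2}$. Hence $I$ contributes
\[
\preceq(t\Lambda)^{\frac12}(\Lambda/t)^{\frac d2}=\Lambda^d(t\Lambda)^{-\frac{d-1}2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The bound for $s_t$ is the sum of Theorems \ref{low} and \ref{high}\,(i). For the wave kernel, let $s>0$ and let $\beta$ be the dyadic cut-off used above. The functions $e^{-s4^j(r^2-1/8)}\beta(r)$ and $e^{-s(r^2+|\rho|^2/2)}\chi(r)$ stay in bounded subsets of $C_c^\infty$. Moreover $\sum_je^{-s4^j/8}2^{j(d+1)/2}\lesssim s^{-(d+1)/4}$. Theorems \ref{low} and \ref{high}\,(ii) therefore give
\begin{align}
\big[\chi(\sqrt H)\,e^{s\cL}e^{itP}\big](x,y)&\preceq e^{-s|\rho|^2/2}(1+|t|)^{-\frac D2},\label{wl}\\
\big[(1-\chi)(\sqrt H)\,e^{s\cL}e^{itP}\big](x,y)&\preceq s^{-\frac{d+1}4}|t|^{-\frac{d-1}2}(1+|t|)^{-M}.\label{wh}
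\end{align}
Take $s=\Lambda^{-2}$, and note that $R\le(1+|x|)(1+|y|)$.
\end{proof}

\begin{remark}\label{sharp}
The exponent $D/2$ is optimal in Theorems \ref{T1} and \ref{T2}. The $W$-average of $\nu$ is a positive multiple of the Plancherel density $|\mathbf c(\lambda)|^{-2}$ of the invariant theory \cite{Opd95}, which is comparable to $\varpi(\lambda)^2$ near $0$. So in \eqref{vanish} we have $e(0)>0$ at $x=y=0$. By stationary phase and Theorem \ref{high}, $|t|^{D/2}$ times either kernel converges as $t\to+\infty$, up to a factor $e^{it|\rho|}$ for the wave, to a nonzero multiple of $e(0)$. The convergence is locally uniform in $(x,y)$. The same asymptotics hold for the matrix coefficients of $e^{itH}$ and $P^{-\sigma}e^{itP}$ on a smooth bump function near the origin.
\end{remark}

\section{Dispersive estimates}\label{S4}
We now prove Theorem \ref{T2}. Since our kernels decay in both variables, H\"older's inequality takes the place of the Kunze--Stein phenomenon.

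\begin{lemma}\label{holder}
Let $q,\tilde q,\vartheta$ be as in Theorem \ref{T2}. Suppose that an operator has norm at most $1$ on $L^2$ and a kernel $\preceq b$. Then its norm from $L^{\tilde q'}$ to $L^q$ is $O(\min(b,b^{2\vartheta}))$.
\end{lemma}

\begin{proof}
We have $\delta(x)\le e^{2\ip\rho{x^+}}$ and $\ip\rho{x^+}\gtrsim|x|$. So $\Phi\in L^r$ for all $2<r\le\infty$, whatever $N$ is. By H\"older's inequality, the norm from $L^{\tilde q_1'}$ to $L^{q_1}$ is $O(b)$ for all $q_1,\tilde q_1\in(2,\infty]$. Now choose $q_1$ with $\frac12-\frac1q=2\vartheta(\frac12-\frac1{q_1})$, choose $\tilde q_1$ likewise, and interpolate with the $L^2$ bound.
\end{proof}

To sum over frequencies without loss, we use the operators $Q_s=-s\cL e^{s\cL}$. Stein's theorem for symmetric Markov semigroups \cite[Chap.~IV]{Ste70} states that the square function $(\int_0^\infty|Q_sf|^2\frac{ds}s)^{1/2}$ is bounded on $L^r$ for $1<r<\infty$. With Minkowski's inequality, it gives
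\begin{equation}\label{square}
\int_0^\infty\|Q_sf\|_{L^r}^2\,\frac{ds}s\lesssim\|f\|_{L^r}^2\qquad(1<r\le2).
\end{equation}
By the spectral theorem,
\begin{equation}\label{repro}
P^{-\sigma}=c_\sigma\int_0^\infty s^{\frac\sigma2}\,Q_s\,e^{s\cL}\,Q_s\,\frac{ds}s\qquad(\sigma\ge0).
\end{equation}
Also, $\|e^{s\cL}\|_{L^2\to L^2}\le e^{-s|\rho|^2}$. By interpolation, $e^{s\cL}$ decays exponentially on $L^r$ for $1<r<\infty$. So the negative powers of $P$ are bounded on these spaces, and we may assume that $\sigma=(d+1)\vartheta$.

\subsection{Small time dispersive estimate}
Let $0<|t|<1$. Since $e^{it\cL}=e^{-it|\rho|^2}e^{-itH}$, the Schr\"odinger estimate follows from Theorem \ref{T1} and Lemma \ref{holder}. Applied to \eqref{wl} and \eqref{wh}, the same lemma gives
\[
s^{\frac\sigma2}\|e^{s\cL}e^{itP}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-(d-1)\vartheta}\qquad(s>0).
\]
By \eqref{repro}, the Cauchy--Schwarz inequality and \eqref{square},
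\[
|\ip{P^{-\sigma}e^{itP}f}g|\lesssim|t|^{-(d-1)\vartheta}\int_0^\infty\|Q_sf\|_{L^{\tilde q'}}\|Q_sg\|_{L^{q'}}\frac{ds}s\lesssim|t|^{-(d-1)\vartheta}\|f\|_{L^{\tilde q'}}\|g\|_{L^{q'}}.
\]

\subsection{Large time dispersive estimate}
Let $|t|\ge1$. The Schr\"odinger estimate follows from Theorem \ref{T1} and the bound $O(b)$ of Lemma \ref{holder}. For the wave group, we apply the bound $O(b)$ to \eqref{wl}. We apply the bound $O(b^{2\vartheta})$ to \eqref{wh}, with $2\vartheta M\ge D/2$. This gives
\[
s^{\frac\sigma2}\|e^{s\cL}e^{itP}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-\frac D2}\qquad(s>0).
\]
We integrate in $s$ as before. This completes the proof of Theorem \ref{T2}.\qed

\section{Strichartz inequalities and applications}\label{S5}
\subsection{Strichartz inequalities}
Let $a>0$. We call $(p,q)$ \emph{$a$-admissible} if $(p,q)=(\infty,2)$, or if
\begin{equation}\label{adm}
2\le p<\infty,\qquad2<q<\infty,\qquad\tfrac1p\ge a\big(\tfrac12-\tfrac1q\big).
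\end{equation}
When $a>1$, the endpoint $(2,\frac{2a}{a-1})$ is included. We write $L^pL^q=L^p(\RR;L^q)$.

\begin{theorem}\label{str}
\emph{(i)} Let $(p,q)$ and $(\tilde p,\tilde q)$ be $\frac d2$-admissible. The solution of $i\partial_tu+\cL u=F$, $u(0)=f$, satisfies
\[
\|u\|_{L^pL^q}\lesssim\|f\|_{L^2}+\|F\|_{L^{\tilde p'}L^{\tilde q'}}.
\]
\emph{(ii)} Let $(p,q)$ and $(\tilde p,\tilde q)$ be $\frac{d-1}2$-admissible. Let $\sigma\ge\frac{d+1}2(\frac12-\frac1q)$ and $\tilde\sigma\ge\frac{d+1}2(\frac12-\frac1{\tilde q})$. The solution of $\partial_t^2u-\cL u=F$, $u(0)=f$, $\partial_tu(0)=g$, satisfies
\[
\|P^{1-\sigma}u\|_{L^pL^q}+\|P^{-\sigma}\partial_tu\|_{L^pL^q}\lesssim\|Pf\|_{L^2}+\|g\|_{L^2}+\|P^{\tilde\sigma}F\|_{L^{\tilde p'}L^{\tilde q'}}.
\]
\end{theorem}

The high frequencies are handled by the following consequence of the theorem of Keel and Tao.

\begin{lemma}\label{KT}
Let $U(t)$ be a strongly continuous family of contractions on $L^2$, and let $K>0$. Assume that, for every $M$,
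\[
\|U(t)U(t')^*\|_{L^1\to L^\infty}\le C_MK|t-t'|^{-a}(1+|t-t'|)^{-M}.
\]
Let $(p,q)$ and $(\tilde p,\tilde q)$ satisfy \eqref{adm}. Then the form $\mathcal B(F,G)=\iint_{t'<t}\ip{U(t')^*F(t')}{U(t)^*G(t)}\,dt'dt$ satisfies
\[
|\mathcal B(F,G)|\lesssim K^{1-\frac1q-\frac1{\tilde q}}\,\|F\|_{L^{\tilde p'}L^{\tilde q'}}\|G\|_{L^{p'}L^{q'}}.
\]
\end{lemma}

\begin{proof}
Multiplying the measure by $K$, we may assume that $K=1$. By symmetry we may assume that $\tilde q\le q$. Define $p_0\ge p$ by $\frac1{p_0}=a(\frac12-\frac1q)$, and define $\tilde p_0\ge\tilde p$ likewise. By \cite[Theorem 1.2]{KT98}, $\mathcal B$ is bounded for any two of the pairs $(p_0,q)$, $(\tilde p_0,\tilde q)$ and $(\infty,2)$.

Let $F_j$ and $G_n$ be the restrictions of $F$ and $G$ to the time intervals $[j,j+1)$ and $[n,n+1)$. If $|n-j|\ge2$, interpolating the hypothesis with the $L^2$ bound gives
\[
|\mathcal B(F_j,G_n)|\lesssim|n-j|^{-M}\|F_j\|_{L^{p_0'}L^{q'}}\|G_n\|_{L^{p_0'}L^{q'}}
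\]
for every $M$. Interpolate in $F_j$ with the bound $\|F_j\|_{L^1L^2}\|G_n\|_{L^{p_0'}L^{q'}}$. As $\tilde q>2$, we obtain for all $j$ and $n$
\[
|\mathcal B(F_j,G_n)|\lesssim(1+|n-j|)^{-2}\|F_j\|_{L^{\tilde p_0'}L^{\tilde q'}}\|G_n\|_{L^{p_0'}L^{q'}}.
\]
On unit intervals we may replace $p_0'$ and $\tilde p_0'$ by the larger exponents $p'$ and $\tilde p'$. These are at most $2$, so Young's inequality allows us to sum over $j$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
We may assume equality in the conditions on $\sigma$ and $\tilde\sigma$. Let $S(t)$ be $e^{it\cL}$ in case (i), and $P^{-\sigma-\tilde\sigma}e^{\pm itP}$ in case (ii). It suffices to bound $\iint_{t'<t}\ip{S(t-t')F(t')}{G(t)}\,dt'dt$ when both pairs satisfy \eqref{adm}. Indeed, the $TT^*$ argument then gives the homogeneous estimates and their duals. These cover the pair $(\infty,2)$, and Duhamel's formula finishes the proof.

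In case (i), Theorem \ref{low} and Lemma \ref{holder} show that $\chi(\sqrt H)e^{it\cL}$ maps $L^{\tilde q'}$ to $L^q$ with norm $O((1+|t|)^{-D/2})$. This function of $t$ is bounded and integrable, since $D\ge3$. So Young's inequality bounds the low frequency part. For the rest, we apply Lemma \ref{KT} to $U(t)=(1-\chi)^{1/2}(\sqrt H)e^{it\cL}$, using Theorem \ref{high}\,(i).

In case (ii), we first run this argument for $e^{s\cL}e^{\pm itP}$. We use \eqref{wl} and \eqref{wh}, with $U(t)=(1-\chi)^{1/2}(\sqrt H)e^{s\cL/2}e^{\pm itP}$ and $K=s^{-(d+1)/4}$. The resulting bound is $O(s^{-(\sigma+\tilde\sigma)/2})$. By \eqref{repro}, the form attached to $S$ is then bounded by a multiple of
\[
\int_0^\infty\|Q_sF\|_{L^{\tilde p'}L^{\tilde q'}}\|Q_sG\|_{L^{p'}L^{q'}}\frac{ds}s.
\]
We conclude by the Cauchy--Schwarz inequality, Minkowski's inequality in time and \eqref{square}.
\end{proof}

\subsection{Global well-posedness and scattering}
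Let $\gamma>1$. Let $F:\mathbb C\to\mathbb C$ satisfy $F(0)=0$ and
\[
|F(u)-F(v)|\lesssim(|u|+|v|)^{\gamma-1}|u-v|.
\]
As on hyperbolic spaces \cite{AP09,AP14}, and unlike in the Euclidean case, $\gamma$ may be arbitrarily close to $1$.

\begin{corollary}
\emph{(i)} Let $1<\gamma\le1+\frac4d$, and let $\|f\|_{L^2}$ be small. Then $i\partial_tu+\cL u=F(u)$, $u(0)=f$, has a global solution in $C(\RR;L^2)\cap L^{\gamma+1}L^{\gamma+1}$.

\emph{(ii)} Let $1<\gamma\le1+\frac4{d-1}$, and let $\|P^{1/2}f\|_{L^2}+\|P^{-1/2}g\|_{L^2}$ be small. Then $\partial_t^2u-\cL u=F(u)$, with data $(f,g)$, has a global solution in $L^{\gamma+1}L^{\gamma+1}$ such that $P^{1/2}u$ and $P^{-1/2}\partial_tu$ lie in $C(\RR;L^2)$.

In both cases the solution is unique in a small ball of $L^{\gamma+1}L^{\gamma+1}$, depends continuously on the data, and scatters as $t\to\pm\infty$.
\end{corollary}

\begin{proof}
Let $q=\gamma+1$. The upper bound on $\gamma$ says exactly that $(q,q)$ is admissible. In case (ii) it also gives $\frac{d+1}2(\frac12-\frac1q)\le\frac12$, and we apply Theorem \ref{str} to $P^{-1/2}u$ with $\sigma=\tilde\sigma=\frac12$. By H\"older's inequality,
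\[
\|F(u)-F(v)\|_{L^{q'}L^{q'}}\lesssim\big(\|u\|_{L^qL^q}+\|v\|_{L^qL^q}\big)^{\gamma-1}\|u-v\|_{L^qL^q}.
\]
So the Duhamel map is a contraction on a small ball of $L^qL^q$. Continuity in time follows from the estimate for the pair $(\infty,2)$. The same estimate, applied to $F(u)$ restricted to large times, gives scattering.
\end{proof}

\section{Further results on many-body Hamiltonians}\label{S6}
Assume that $\Sigma$ is reduced. The operator $\mathcal S=\delta^{1/2}H\delta^{-1/2}$ is self-adjoint on $L^2(\fa,dx)$. Away from the walls it is given by
\[
\mathcal S=-\Delta+\sum_{\alpha\in\Sigma^+}\frac{|\alpha|^2\,k_\alpha(k_\alpha-r_\alpha)}{4\sinh^2\frac{\ip\alpha x}2},
\]
see \cite{Hec97}. This is the hyperbolic Calogero--Moser--Sutherland Hamiltonian with exchange terms. For $\Sigma=A_{n-1}$, it describes $n$ particles on a line with the center of mass removed. Since $\delta(x)^{1/2}\le e^{\ip\rho{x^+}}$, Theorem \ref{T1} gives its rate of local decay.

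\begin{corollary}
There is an $N$ such that, for $|t|\ge1$,
\[
\big\|(1+|x|)^{-N}e^{it\mathcal S}(1+|x|)^{-N}\big\|_{L^1(dx)\to L^\infty(dx)}\lesssim|t|^{-\frac D2}.
\]
For $n$ particles the rate is $|t|^{-(n^2-1)/2}$, whatever the coupling constant $k>0$. By Remark \ref{sharp}, it is optimal.
\end{corollary}

\end{document}
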